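\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\qr}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\lams}{\lambda_*}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Xbs}{\mathbf{X}_*}
\newcommand{\la}{|\log\alpha|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Optimal detection delay for multiple change points in networks:
a change of measure approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Amini and Nguyen that
thresholding the posterior is asymptotically optimal for detecting the earliest
of a set of change points in a network. One change of measure factors the
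posterior into an explicit exponential term and a martingale of mean one.
Jensen's inequality then bounds the delay of every rule from below, and Ville's
inequality bounds the delay of the threshold rule from above. The two bounds
agree up to an additive constant, which sharpens the original result. At first
order, the argument also covers unbounded likelihood ratios and heavy-tailed
priors.
\end{abstract}

\section{Introduction}

In Bayesian sequential detection, the law of a data stream changes at a random
time, and one wants to announce the change soon after it occurs while rarely
announcing it too early~\cite{Shi63}. Amini and Nguyen~\cite{AN12} studied a
network version of this problem. Every node has its own change point, and the
stream carried by an edge changes when the first of its endpoints does. The
target is the earliest change in a given set $\Ss$ of nodes. Their main theorem
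says that thresholding the posterior has asymptotically minimal delay, and that
this delay is governed by the priors and the streams inside $\Ss$.

The difficulty is that the likelihood is a mixture over all the change points,
coupled along the edges. This paper proves the theorem without estimating that
mixture. We compare the model with a second one, in which the streams inside
$\Ss$ have changed from the start and the other streams ignore the nodes of
$\Ss$. The two models disagree about only finitely many observations, so their
likelihood ratio is a single random variable $Z$ with an integrable logarithm.
The whole mixture is absorbed into the martingale of conditional expectations of
$Z$, and two classical inequalities finish the proof.

\medskip
\noindent {\bf Related Work.}
The proof in~\cite{AN12} writes a marginal likelihood ratio as a quotient of
multiple sums, decouples the sums, and proves concentration inequalities for
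three families of resulting terms, with separate cases according to the size of
$\Ss$. This verifies sufficient conditions from the general theory of
Tartakovsky and Veeravalli~\cite{TV05}, which supplies the delay bounds. We use
neither the concentration estimates nor that theory. The sequel~\cite{AN13}
studies the rate of convergence of the posterior and quotes the optimality
theorem. Dayanik and Yamazaki~\cite{DY13} treat hidden Markov chains, a class
that contains the present model, and obtain optimality under convergence
conditions on log-likelihood ratios that have to be checked for the model at
hand. We know of no complete proof for the network model other than that
of~\cite{AN12}.

Our tools are classical. Bounding an expected sample size from below by
Jensen's inequality and Wald's identity is due to Wald~\cite{Wal45}, and the
maximal inequality is due to Ville~\cite{Vil39}. For a single change point, the
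log posterior odds are split into a random walk and a remainder in~\cite{TV05},
and false alarm probabilities are expressed by a change of measure
in~\cite{DPY13}. As in~\cite{SF17}, we work with the mean of the stopping time
itself. Our contribution is the choice of the second model, which makes these
tools apply directly to a network.

\medskip
\noindent {\bf Notation.}
Probability measures are written $\pr,\qr$, and the corresponding densities
$P,Q$. Expectations are always under $\pr$. We write $\ex[Y;A]$ for
$\ex[Y 1_A]$ and $x_+$ for $\max\{x,0\}$. Empty sums are $0$ and empty products
are $1$.

\section{Network model for multiple change points}

We recall the setting of~\cite{AN12}. Let $G=(V,E)$ be a finite graph. The nodes
carry independent change points $\lams=(\lam_j)_{j\in V}$ in $\{1,2,\dots\}$,
with geometric priors $\pr(\lam_j>n)=(1-\rho_j)^n$, where $\rho_j\in(0,1)$. For
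nonempty $A\subset V$, put $\lam_A:=\min_{j\in A}\lam_j$.

There is a stream $X_e^1,X_e^2,\dots$ for each $e$ in
$\Et:=E\cup\{\{j\}:j\in V\}$, that is, for each edge and each node. Given
$\lams$, all observations are independent, and $X_e^t$ has density $g_e$ if
$t<\lam_e$ and density $f_e$ if $t\ge\lam_e$. The two densities are positive on
the same set, where we put $h_e:=\log(f_e/g_e)$. Let $I_e:=\int f_eh_e\ge0$ be
their Kullback--Leibler divergence. We write $\Xbs^n$ for all the data up to
time $n$, and $\Fc_n:=\sigma(\Xbs^n)$, with $\Fc_0$ trivial.

\subsection{Stopping rules and their delay}

Fix a nonempty set $\Ss\subset V$, and let
\begin{align*}
  \phi:=\lam_\Ss,\qquad
  q:=-\sum_{j\in\Ss}\log(1-\rho_j),\qquad
  I:=\sum_{e\in\Et:\;e\subset\Ss} I_e .
\end{align*}
Then $q>0$ and $\pr(\phi>n)=\exp(-qn)$. A rule is a stopping time $\tau$ for
$(\Fc_n)_{n\ge0}$, and its delay is
$D(\tau):=\ex[\tau-\phi\mid\tau\ge\phi]$. For $\alpha\in(0,1)$ there are two
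natural classes of rules, according to whether stopping exactly at $\phi$ counts
as a false alarm:
\begin{align*}
  \Delta(\alpha):=\{\tau:\pr(\tau<\phi)\le\alpha\}
  \;\supset\;
  \Delta'(\alpha):=\{\tau:\pr(\tau\le\phi)\le\alpha\}.
\end{align*}
The threshold rule is
\begin{align*}
  \tau_\Ss:=\inf\{n\ge1:\;p_n\le\alpha\},
  \qquad\text{where}\quad p_n:=\pr(\phi>n\mid\Fc_n).
\end{align*}

\section{Asymptotic optimality of the threshold rule}

Our main result is Theorem~1 of~\cite{AN12}, under the same hypotheses, with the
factor $1+o(1)$ improved to a bounded additive error.

\begin{thm}[Delay up to a constant]\label{thm:main}
Suppose that $|h_e|\le M$ for every $e\in\Et$. Then
$\tau_\Ss\in\Delta(\alpha)$ and $\tau_\Ss+1\in\Delta'(\alpha)$. As
$\alpha\to0$, each of
\begin{align*}
  D(\tau_\Ss),\qquad D(\tau_\Ss+1),\qquad
  \inf_{\tau\in\Delta(\alpha)}D(\tau),\qquad
  \inf_{\tau\in\Delta'(\alpha)}D(\tau)
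\end{align*}
is equal to
\begin{align*}
  \frac{\la}{q+I}+O(1).
\end{align*}
\end{thm}

\noindent\emph{Remark 1.}
The class written in~\cite{AN12} is $\Delta'(\alpha)$, but $\tau_\Ss$ need not
belong to it. For instance, if $f_e=g_e$ for all $e$, then $\tau_\Ss$ is the
constant $n=\lceil\la/q\rceil$, and
$\pr(\tau_\Ss\le\phi)=\exp(-q(n-1))>\alpha$. We treat both classes so that the
original statement is covered under either convention.

\medskip
\noindent\emph{Remark 2.}
It is asked in the conclusion of~\cite{AN12} whether bounded likelihood ratios
and exponential prior tails are needed for the result or only for its proof. The
next theorem shows that neither is needed for the result. It covers the Gaussian
streams simulated in that paper, and priors such as
$\pr(\lam_j>n)=(n+1)^{-2}$, for which $q=0$.

\begin{thm}[General priors and densities]\label{thm:gen}
Let the $\lam_j$ be independent with finite means, and suppose that
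$-n^{-1}\log\pr(\phi>n)$ tends to a finite limit $q\ge0$. Suppose that
$\int f_e|h_e|\le M$ and $\int g_e|h_e|\le M$ for every $e\in\Et$, and that
$q+I>0$. Then the conclusions of Theorem~\ref{thm:main} hold with $o(\la)$ in
place of $O(1)$.
\end{thm}

Theorem~\ref{thm:gen} is not used in the proof of Theorem~\ref{thm:main}. The
small changes that it requires are given in Appendix~\ref{app:gen}.

\section{A factorization of the posterior}

Two lemmas prepare the proof. Let
\begin{align*}
  H_t:=\sum_{e\subset\Ss}h_e(X_e^t),\qquad W_n:=\sum_{t=1}^nH_t ,
\end{align*}
so that $W_n$ is the log-likelihood ratio of the streams inside $\Ss$. Put
\begin{align*}
  L:=\max_{j\in V}\lam_j,\qquad B:=M|\Et|,\qquad K:=B\,\ex L .
\end{align*}
The constant $K$ is finite because $L\le\sum_j\lam_j$.

\begin{lem}\label{lem:fact}
There is a random variable $Z>0$, with $\ex Z=1$ and $\ex|\log Z|\le K$, such
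that for every $n\ge0$,
\begin{align}\label{eq:fact}
  p_n=\pr(\phi>n)\,\exp(-W_n)\,\ex[Z\mid\Fc_n].
\end{align}
\end{lem}

The second lemma is Wald's identity, with an allowance for the observations made
before time $L$.

\begin{lem}\label{lem:wald}
If $\tau$ is a rule with $\ex\tau<\infty$, then $W_\tau$ is integrable and
$|\ex W_\tau-I\,\ex\tau|\le2K$.
\end{lem}

Both lemmas are proved in Section~\ref{sec:lemmas}. The only other result we
need, besides Jensen's inequality, is Ville's inequality~\cite{Vil39}: a
nonnegative martingale $(Z_n)$ of mean one satisfies
$\pr(\sup_nZ_n\ge x)\le1/x$ for all $x>0$. For
$Z^*:=\sup_{n\ge0}\ex[Z\mid\Fc_n]$, which is at least $1$, it gives
\begin{align}\label{eq:ville}
  \ex\log Z^*=\int_0^\infty\pr\big(Z^*>\exp(s)\big)\,ds
  \le\int_0^\infty\exp(-s)\,ds=1 .
\end{align}

\section{Proof of the delay theorem}

We bound the mean of the stopping time from both sides and then pass to the
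delay.

\subsection{Lower bound for an arbitrary rule}

Let $\tau\in\Delta(\alpha)$ have finite mean. Since $\{\tau=n\}\in\Fc_n$,
Lemma~\ref{lem:fact} gives
\begin{align}\label{eq:pfa}
  \alpha\ge\pr(\tau<\phi)=\sum_{n\ge0}\ex[p_n;\tau=n]
  =\ex\big[Z\exp(-q\tau-W_\tau)\big].
\end{align}
By Jensen's inequality and the two lemmas,
\begin{align*}
  \log\alpha\ge\ex\log Z-q\,\ex\tau-\ex W_\tau\ge-(q+I)\,\ex\tau-3K .
\end{align*}
Thus every $\tau\in\Delta(\alpha)$ satisfies
\begin{align}\label{eq:lower}
  (q+I)\,\ex\tau\ge\la-3K ,
\end{align}
the case $\ex\tau=\infty$ being trivial.

\subsection{Upper bound for the threshold rule}

Let $\sigma:=\min\{\tau_\Ss,N\}$ for an integer $N\ge1$. The threshold has not
been reached at time $\sigma-1$ (note that $p_0=1$), so by
Lemma~\ref{lem:fact},
\begin{align}\label{eq:before}
  \alpha<p_{\sigma-1}\le Z^*\exp\big(-q(\sigma-1)-W_{\sigma-1}\big).
\end{align}
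As $H_\sigma\le B$, it follows that $q\sigma+W_\sigma\le\la+\log Z^*+q+B$. Take
expectations, apply Lemma~\ref{lem:wald} and~\eqref{eq:ville}, and let
$N\to\infty$. By monotone convergence,
\begin{align}\label{eq:upper}
  (q+I)\,\ex\tau_\Ss\le\la+1+q+B+2K .
\end{align}

\subsection{From the mean to the delay}\label{sec:delay}

By~\eqref{eq:upper}, $\tau_\Ss$ is almost surely finite. Hence
$\pr(\tau_\Ss<\phi)=\sum_n\ex[p_n;\tau_\Ss=n]\le\alpha$, which says both that
$\tau_\Ss\in\Delta(\alpha)$ and that $\tau_\Ss+1\in\Delta'(\alpha)$. For any
$\tau\in\Delta(\alpha)$ we have $D(\tau)=\ex(\tau-\phi)_+/\pr(\tau\ge\phi)$,
with denominator in $[1-\alpha,1]$, and so
\begin{align*}
  \ex\tau-\ex\phi\;\le\;D(\tau)\;\le\;\frac{\ex\tau}{1-\alpha}.
\end{align*}
By the left inequality and~\eqref{eq:lower}, all four quantities in the theorem
are at least $\la/(q+I)-O(1)$. By the right inequality and~\eqref{eq:upper}, all
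four are at most $(\ex\tau_\Ss+1)/(1-\alpha)\le\la/(q+I)+O(1)$, since
$\alpha\la\to0$. This proves Theorem~\ref{thm:main}. \qed

\section{Proofs of Lemmas~\ref{lem:fact} and~\ref{lem:wald}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:fact}]
For $e\not\subset\Ss$, let $\nu_e:=\lam_{e\setminus\Ss}$. This is the time at
which stream $e$ would change if the nodes of $\Ss$ were ignored, and
$\lam_e\le\nu_e\le L$. Define
\begin{align*}
  Z:=\prod_{e\subset\Ss}\;\prod_{1\le t<\lam_e}\frac{f_e(X_e^t)}{g_e(X_e^t)}
  \;\times\;
  \prod_{e\not\subset\Ss}\;\prod_{\lam_e\le t<\nu_e}\frac{g_e(X_e^t)}{f_e(X_e^t)} .
\end{align*}
Each stream contributes fewer than $L$ factors, so
$\ex[\,|\log Z|\mid\lams]\le BL$, and $\ex|\log Z|\le K$.

Given $\lams$, the factors involve distinct independent observations, and each
denominator is the density of its observation. Multiplying by $Z$ therefore
replaces these densities by the numerators. In particular $\ex[Z\mid\lams]=1$,
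so $\qr(A):=\ex[Z;A]$ is a probability measure under which $\lams$ keeps its
prior.

Now compare $\qr$ with $\pr(\,\cdot\mid\phi>n)$. Under both, the observations
are independent given $\lams$, and for $t\le n$ the density of $X_e^t$ is as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
 & $e\subset\Ss$ & $e\not\subset\Ss$\\ \hline
$\qr$ & $f_e$ & $g_e$ if $t<\nu_e$, \ $f_e$ if $t\ge\nu_e$\\
$\pr(\,\cdot\mid\phi>n)$ & $g_e$ & $g_e$ if $t<\nu_e$, \ $f_e$ if $t\ge\nu_e$
\end{tabular}
\end{center}
The second row holds because no node of $\Ss$ changes by time $n$ when $\phi>n$.
The table depends on $\lams$ only through $(\lam_j)_{j\notin\Ss}$. This vector
is independent of $\phi$, so it has its prior law under both measures. After
averaging over it, the streams $e\not\subset\Ss$ contribute the same factor to
both densities of $\Xbs^n$, and hence
\begin{align*}
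  P(\Xbs^n\mid\phi>n)=\exp(-W_n)\,Q(\Xbs^n).
\end{align*}
By Bayes' rule,
\begin{align*}
  p_n=\pr(\phi>n)\,\frac{P(\Xbs^n\mid\phi>n)}{P(\Xbs^n)}
     =\pr(\phi>n)\,\exp(-W_n)\,\frac{Q(\Xbs^n)}{P(\Xbs^n)} .
\end{align*}
The last ratio is the density of $\qr$ with respect to $\pr$ on $\Fc_n$, which
is $\ex[Z\mid\Fc_n]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wald}]
Given $\lams$, the variable $H_t$ is independent of the event
$\{\tau\ge t\}\in\Fc_{t-1}$, and $\ex[\,|H_t|\mid\lams]\le B$. So the series
$W_\tau=\sum_{t\ge1}H_t1\{\tau\ge t\}$ converges absolutely in $L^1$, and with
$m_t:=\ex[H_t\mid\lams]$,
\begin{align*}
  \ex W_\tau-I\,\ex\tau=\ex\sum_{t\ge1}(m_t-I)\,1\{\tau\ge t\}.
\end{align*}
We have $m_t=I$ for $t\ge L$, and $|m_t-I|\le2B$ for $t<L$. The right side is
therefore at most $2B\,\ex L=2K$ in absolute value.
\end{proof}

\section{Conclusion}

We have derived both halves of the optimal delay theorem from the
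identity~\eqref{eq:fact}, for all graphs and all sets $\Ss$ at once. The
identity also explains why the shared streams give no first-order gain in
detecting a single change point, as observed in~\cite{AN12}. A stream not
contained in $\Ss$ enters only through $Z$, so it can affect the optimal delay
only in the bounded term.

The construction of $Z$ does use the assumption that an edge responds only to
the earlier of its two change points. If the later one altered the stream again,
then on an edge leaving $\Ss$ the two models would disagree forever. We have not
treated that case.

\appendix
\section{Proof of Theorem~\ref{thm:gen}}\label{app:gen}

The proofs in Section~\ref{sec:lemmas} use only the independence of the
$\lam_j$, the finiteness of $\ex L$, and the bound
$\ex[\,|h_e(X_e^t)|\mid\lams]\le M$. Thus both lemmas and~\eqref{eq:ville}
remain valid. Let $a_n:=-\log\pr(\phi>n)$, and fix $0<\eps<(q+I)/2$. Choose
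$c>0$ such that, for all $n\ge0$ and $t\ge1$,
\begin{align*}
  |a_n-qn|\le\eps n+c,\qquad \ex[(H_t-c)_+\mid\lams]\le\eps .
\end{align*}
The second condition can be met because, as $t$ and $\lams$ vary, $H_t$ has only
finitely many conditional laws, each with a finite mean.

For $\tau\in\Delta(\alpha)$ with finite mean, \eqref{eq:pfa} holds with $a_\tau$
in place of $q\tau$. Jensen's inequality now gives
\begin{align*}
  (q+I+\eps)\,\ex\tau\ge\la-3K-c .
\end{align*}
For $\sigma=\min\{\tau_\Ss,N\}$, \eqref{eq:before} holds with $a_{\sigma-1}$ in
place of $q(\sigma-1)$, so
\begin{align*}
  (q-\eps)\sigma+W_\sigma\le\la+\log Z^*+q+c+H_\sigma .
\end{align*}
We bound the last term by the usual truncation,
$H_\sigma\le c+\sum_{t\ge1}(H_t-c)_+1\{\sigma\ge t\}$. Conditioning on $\lams$
as in Lemma~\ref{lem:wald} gives $\ex H_\sigma\le c+\eps\,\ex\sigma$. Taking
expectations and letting $N\to\infty$, we obtain
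\begin{align*}
  (q+I-2\eps)\,\ex\tau_\Ss\le\la+1+q+2c+2K .
\end{align*}
Use these two bounds in place of~\eqref{eq:lower} and~\eqref{eq:upper} in
Section~\ref{sec:delay}. Letting $\alpha\to0$ and then $\eps\to0$ completes the
proof. \qed

\end{document}
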